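\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\gZ}{{\mathcal Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eps}{\varepsilon}
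\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Reductive subalgebras and Poisson commutativity: the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\f\oplus\f^\perp$ be a reductive Lie algebra, where $\f$ is a reductive subalgebra. The bi-homogeneous components of the symmetric invariants of $\g$ generate a subalgebra $\gZ_{(\g,\f)}$ of $\gS(\g)$. We find all pairs $(\g,\f)$ for which it is Poisson commutative. If $\g$ is simple and $\f\ne\g$, this happens exactly when $\f$ is abelian, or $\f$ is symmetric, or the pair is $(\gt{sl}_n,\gt{sl}_{n-1})$ or $(\gt{sp}_4,\gt{sp}_2)$. We also quantise, in all types, the maximal Poisson commutative subalgebra that Panyushev and Yakimova attach to a Cartan subalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
We work over $\BC$. Let $\g$ be a reductive Lie algebra with a non-degenerate invariant symmetric bilinear form $(\,,)$. Let $\f\subset\g$ be a reductive subalgebra on which the form is non-degenerate, and put $\me=\f^\perp$. Each element $H$ of the symmetric algebra $\gS(\g)$ is a sum of bi-homogeneous components $H_{(i,j)}\in\gS^i(\f)\otimes\gS^j(\me)$. Denote by $\gZ_{(\g,\f)}$ the algebra generated by the components of all $H\in\gS(\g)^\g$.

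These polynomials were introduced by Bogoyavlenski~\cite{bo} as integrals of certain Euler equations. He stated that they always commute with respect to the Lie--Poisson bracket. The following is known about this statement.

{\bf I.} It is true for symmetric pairs~\cite{my,py-inv}. The reason is a pencil of compatible Poisson brackets, as in the argument shift method~\cite{mf}.

{\bf II.} It is false in general. Panyushev and Yakimova~\cite{py} gave a criterion for commutativity in terms of the differentials of invariants. They deduced that $\gZ_{(\g,\f)}$ is Poisson commutative for abelian $\f$ and is not for $(\gt{sl}_4,\gt{sl}_2)$, and they noted that $(\gt{sl}_3,\gt{sl}_2)$ is a commutative case. A closely related formula for the bracket, with further examples, is given by Jovanovi\'c, \v Sukilovi\'c and Vukmirovi\'c~\cite{jsv}.

{\bf III.} For a Cartan subalgebra $\te$ of a semisimple $\g$, the algebra $\tilde\gZ$ generated by $\gZ_{(\g,\te)}$ and $\te$ is a polynomial ring and a maximal Poisson commutative subalgebra~\cite[Theorem~3.2]{py}. The problem of lifting it to the enveloping algebra $\U(\g)$ is posed at the end of~\cite{py}.

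\subsection{}
The criterion of~\cite{py} has to be tested separately for each pair. We replace it with a complete list. The results of this paper are as follows.
\begin{itemize}
\item[\sf 1)] Let $\g$ be simple and $\f\ne\g$. Then $\gZ_{(\g,\f)}$ is Poisson commutative if and only if $\f$ is abelian, or $\f$ is symmetric, or $(\g,\f)$ is $(\gt{sl}_n,\gt{sl}_{n-1})$ or $(\gt{sp}_4,\gt{sp}_2)$ with the standard embedding.
\item[\sf 2)] More generally, we classify the commutative cases for every reductive $\g$ and every form $(\,,)$ (Theorem~\ref{thm:main}). The list does not depend on the form.
\item[\sf 3)] For every semisimple $\g$, we construct a maximal commutative subalgebra of $\U(\g)$ whose associated graded algebra is $\tilde\gZ$ (Theorem~\ref{thm:quant}).
\end{itemize}

The classification rests on one observation. If $\gZ_{(\g,\f)}$ is Poisson commutative, then the Cartan $3$-form of $[\f,\f]$, pulled back to $\g$, vanishes on every Cartan subalgebra of $\g$. Kostant's description of the top Casimir eigenspace in $\bigwedge^3\g$~\cite{ko65} turns this into a linear equation. For simple $\g$ of rank at least $3$, a solution of that equation produces a $\mathbb Z_2$-grading. Only the Hermitian symmetric pairs and the algebras of rank $2$ need further work.

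The quantisation is derived from the quantum argument shift method~\cite{ry,fft}. To our knowledge, type {\sf A} is treated, also by means of quantum Mishchenko--Fomenko algebras, in a preprint of Yakimova~\cite{ya}, which we have not been able to consult.

\section{Preliminaries on invariants and Cartan subalgebras}

\subsection{Gradients of invariants}
We regard $\gS(\g)$ as the algebra of polynomial functions on $\g$ and write $\nabla F$ for the gradient of $F$. Thus $\{F,F'\}(x)=(x,[\nabla F(x),\nabla F'(x)])$. If $H\in\gS(\g)^\g$, then $[x,\nabla H(x)]=0$. By~\cite[Theorem~9]{ko63},
\begin{equation}\label{eq:kostant}
\text{the gradients of basic invariants at a regular $x$ form a basis of the centraliser $\g^x$.}
\end{equation}

Let $\te$ be a Cartan subalgebra with root system $\Delta$. Root vectors are normalised by $(e_\beta,e_{-\beta})=1$. Take a regular $x\in\te$ and $y=\sum_{\beta\in\Delta}y_\beta e_\beta$. Differentiating the identity $\nabla H(gx)=g\nabla H(x)$ in $g$, we see that the Hessian of $H$ at $x$ multiplies $e_\beta$ by $\lambda_\beta=\beta(\nabla H(x))/\beta(x)$. Hence
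\begin{equation}\label{eq:hess}
\begin{aligned}
\nabla H(x+\eps y)&=\nabla H(x)+\eps\sum_{\beta\in\Delta}\lambda_\beta y_\beta e_\beta+O(\eps^2),\\
H(x+\eps y)&=H(x)+\eps^2\sum_{\beta\in\Delta^+}\lambda_\beta y_\beta y_{-\beta}+O(\eps^3).
\end{aligned}
\end{equation}

Now let $\s$ be a semisimple Lie algebra with Cartan subalgebra $\te_\s$ and root system $\Delta_\s$, and let $V$ be an $\s$-module. For polynomials $F(b,y)$, $F'(b,y)$ on $\s\times V$, we write $\{F,F'\}_\s$ for the Lie--Poisson bracket in the variable $b$, with $y$ treated as a parameter. Let $D_\alpha$ be the derivative along the vector field $y\mapsto e_\alpha y$ on $V$.

\begin{lm}\label{lm:D}
If $F$ and $F'$ are $\s$-invariant and $b\in\te_\s$ is regular in $\s$, then
\[
\{F,F'\}_\s(b,y)=\sum_{\alpha\in\Delta_\s}\frac{D_\alpha F(b,y)\cdot D_{-\alpha}F'(b,y)}{\alpha(b)} .
\]
\end{lm}
\begin{proof}
Let $F_\alpha$ be the coefficient of $e_\alpha$ in the gradient of $F$ with respect to $b$. The bracket equals $\sum_\alpha\alpha(b)F_\alpha F'_{-\alpha}$. Invariance under $e_{-\alpha}$ gives $\alpha(b)F_\alpha+D_{-\alpha}F=0$, and likewise for $F'$. Substitute these relations and replace $\alpha$ with $-\alpha$.
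\end{proof}

\subsection{Exterior powers of Cartan subalgebras}
In this subsection $\g$ is simple and $(\,,)$ is the Killing form. Let $\sf Cas$ be the corresponding Casimir element. We use the following result of Kostant~\cite[Theorems~5 and~8]{ko65}:

{\it The eigenspace of\/ $\sf Cas$ in $\bigwedge^k\g$ with eigenvalue $k$ is the $\g$-module generated by the lines $\bigwedge^k\gt a$, where $\gt a$ runs over the $k$-dimensional abelian ideals of a fixed Borel subalgebra.}

Define $\mu_2\colon\bigwedge^2\g\to\g$ and $\mu_3\colon\bigwedge^3\g\to\g\otimes\g$ by
\[
\mu_2(x\wedge y)=[x,y],\qquad
\mu_3(x\wedge y\wedge z)=x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y].
\]
Let $M_k$ be the span of the subspaces $\bigwedge^k\h$ over all Cartan subalgebras $\h\subset\g$. It is a $\g$-module. For $k=\rk\g$ it was described in~\cite{kw}. We need the analogous description for small $k$.

\begin{lm}\label{lm:span}
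We have $\Ker\mu_2=M_2$. If\/ $\rk\g\ge3$, then $\Ker\mu_3=M_3$.
\end{lm}
\begin{proof}
Clearly $M_k\subset\Ker\mu_k$. Let $\{e_i\}$ be an orthonormal basis of $\g$. The scalar product of $\sum_i[e_i,x]\wedge[e_i,y]$ with $v\wedge w$ is
\[
([x,v],[y,w])-([x,w],[y,v])=([x,y],[v,w]).
\]
So this bivector depends only on $[x,y]$, and it does so linearly. Consequently ${\sf Cas}-k$ factors through $\mu_k$ on $\bigwedge^k\g$ for $k=2,3$. By Kostant's theorem, it remains to show that $\bigwedge^k\gt a\subset M_k$ for every $k$-dimensional abelian ideal $\gt a$.

Suppose that $\gamma_1,\dots,\gamma_k$ are linearly independent roots whose root vectors commute. Choose $h_i\in\te$ with $\gamma_j(h_i)=\delta_{ij}$. The automorphism $\exp(\ad\sum_j t_je_{\gamma_j})$ takes $h_i$ to $h_i-t_ie_{\gamma_i}$. Applying it to $h_1\wedge\dots\wedge h_k$ and taking the coefficient of $t_1\cdots t_k$, we get $e_{\gamma_1}\wedge\dots\wedge e_{\gamma_k}\in M_k$. This settles the case $k=2$.

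For $k=3$, the roots of $\gt a$ are $\theta$, $\theta-\alpha$, and either $\theta-\alpha'$ or $\theta-\alpha-\alpha'$. Here $\theta$ is the highest root and $\alpha,\alpha'$ are simple. Since $\rk\g\ge3$, these roots are linearly independent unless the third one is $\theta-2\alpha$. That occurs only in type ${\sf C}_n$, where the roots are $2\epsilon_1,\epsilon_1+\epsilon_2,2\epsilon_2$. As $n\ge3$, the previous paragraph gives $e_{2\epsilon_1}\wedge e_{\epsilon_1+\epsilon_2}\wedge e_{2\epsilon_3}\in M_3$. Acting twice by $e_{\epsilon_2-\epsilon_3}$, we obtain a nonzero vector of $\bigwedge^3\gt a$.
\end{proof}

\section{A cubic obstruction to commutativity}

We return to the setting of the Introduction. Write $\f=\s\oplus\z$, where $\s=[\f,\f]$ and $\z$ is the centre of $\f$. These summands are orthogonal. Let $\pi\colon\g\to\s$ be the orthogonal projection, and set
\[
\psi(x,y,z)=(\pi x,[\pi y,\pi z]).
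\]
This is a skew-symmetric $\s$-invariant $3$-form on $\g$. We begin with a convenient form of the criterion of~\cite[Theorem~2.1]{py}; see also~\cite{jsv}.

\begin{prop}\label{prop:crit}
The algebra $\gZ_{(\g,\f)}$ is Poisson commutative if and only if, for each $z\in\z$ and each $m\in\me$, the polynomials
\[
b\mapsto H(b+z+sm)\qquad (H\in\gS(\g)^\g,\ s\in\BC)
\]
on $\s$ pairwise commute with respect to $\{\,,\}_\s$.
\end{prop}
\begin{proof}
For $x=a+m$ with $a\in\f$ and $m\in\me$, put $H_s(x)=H(a+sm)$. The polynomials $H_s$ are $\f$-invariant and generate $\gZ_{(\g,\f)}$. Let $\xi=\nabla H(a+sm)$ and $\eta=\nabla H'(a+tm)$, and let $\xi_\f,\eta_\f$ be their $\f$-components. Then
\[
\nabla H_s(x)=s\xi+(1-s)\xi_\f,\qquad \nabla H'_t(x)=t\eta+(1-t)\eta_\f .
\]
Both gradients are orthogonal to $\f$ with respect to the form $\hat x=(x,[\cdot,\cdot])$. If $s\ne t$, then $x$ is a linear combination of $a+sm$ and $a+tm$, so $\hat x(\xi,\eta)=0$. Therefore
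\[
\{H_s,H'_t\}(x)=\hat x(s\xi,\nabla H'_t(x))=(1-t)\,\hat x(s\xi,\eta_\f)=-(1-s)(1-t)\,\hat x(\xi_\f,\eta_\f).
\]
Moreover, $\hat x(\xi_\f,\eta_\f)=\psi(x,\xi,\eta)$. By continuity, $\gZ_{(\g,\f)}$ is Poisson commutative if and only if
\begin{equation}\label{eq:crit}
\psi\bigl(x,\nabla H(a+sm),\nabla H'(a+tm)\bigr)=0\quad\text{for all } x,H,H' \text{ and all } s,t\in\BC .
\end{equation}
If $a=b+z$, then the left-hand side is the $\s$-bracket of the two polynomials in question, evaluated at $b$.
\end{proof}

\begin{cl}\label{cor:psi}
If $\gZ_{(\g,\f)}$ is Poisson commutative, then $\psi$ vanishes on each Cartan subalgebra of $\g$.
\end{cl}
\begin{proof}
Take $s=t=1$ in~\eqref{eq:crit}, let $x$ be a regular element of the Cartan subalgebra, and use~\eqref{eq:kostant}.
\end{proof}

\begin{thm}\label{thm:sym}
Let $\g$ be simple with $\rk\g\ge3$, let $\s\ne0$ be a proper semisimple subalgebra, and let $\ce$ be the centraliser of $\s$. If $\psi$ vanishes on each Cartan subalgebra of $\g$, then $\ce$ is abelian and $\s\oplus\ce$ is a symmetric subalgebra.
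\end{thm}
\begin{proof}
We may use the Killing form. For $T\in\operatorname{End}\g$, put
\[
\omega_T(x,y,z)=(Tx,[y,z])+(Ty,[z,x])+(Tz,[x,y]).
\]
By Lemma~\ref{lm:span}, $\psi$ factors through $\mu_3$. This means that $\psi=\omega_T$ for some $T$.

{\sf Step 1.} {\it The operator $T$ can be chosen symmetric.}
Fix an orthonormal basis $\{e_i\}$ such that the vectors $\sqrt{-1}\,e_i$ span a compact real form. The numbers $c_{ijk}=(e_i,[e_j,e_k])$ are then purely imaginary. For $3$-forms $\chi,\chi'$, set
\[
\langle\chi,\chi'\rangle=\sum_{i,j,k}\chi_{ijk}\chi'_{ijk},\qquad
B(\chi)_{ij}=\sum_{k,l}\chi_{ikl}c_{jkl}.
\]
Then $\langle\chi,\omega_K\rangle=3\sum_{i,j}K_{ji}B(\chi)_{ij}$ for any operator $K$. Let $W$ be the space of all $\omega_K$ with $K$ skew-symmetric. If $B(\chi)$ is symmetric, then $\chi$ is orthogonal to $W$.

The bilinear form $B(\psi)$ does not depend on the orthonormal basis. In a basis adapted to $\s\oplus\s^\perp$, its value at $(x,y)$ is $\sum_{e_k,e_l\in\s}(\pi x,[e_k,e_l])(\pi y,[e_k,e_l])$. So it is symmetric. If $S$ is a symmetric operator, then
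\[
B(\omega_S)_{ij}=-S_{ji}+2\sum_{k,l,r}S_{rk}\,c_{irl}\,c_{jkl}
\]
is symmetric too. Now write $T=S+K$ with $S$ symmetric and $K$ skew-symmetric. The form $\omega_K=\psi-\omega_S$ lies in $W$ and is orthogonal to $W$. But $W$ is spanned by vectors with real coordinates, so $\langle\,,\rangle$ is non-degenerate on it. Hence $\omega_K=0$ and $\psi=\omega_S$.

Since $\psi$ is $\s$-invariant, complete reducibility allows us to assume that $T$ is symmetric and commutes with $\ad\s$.

{\sf Step 2.} {\it The grading.}
For $x\in\s$, the identity $\psi=\omega_T$ now reads
\[
[x,\pi y]=[Tx,y]+2T[x,y]\qquad(y\in\g).
\]
If $y\in\s$, then $[Tx,y]=T[x,y]$, and so $T=\frac13$ on $\s$. Taking $y\in\s^\perp$, we then find that $T=-\frac16$ on $\g_1:=[\s,\s^\perp]$. The orthogonal complement of $\g_1$ is the subalgebra $\g_0:=\s\oplus\ce$. Hence $[\g_0,\g_1]\subset\g_1$. Also $T\ce\subset\ce$.

For $x,y,z\in\g_1$, we have $0=\psi(x,y,z)=-\frac12(x,[y,z])$. Thus $[\g_1,\g_1]\subset\g_0$, and $\g=\g_0\oplus\g_1$ is a $\mathbb Z_2$-grading. Since $\s$ is not an ideal, $\g_1\ne0$. The ideal $\g_1+[\g_1,\g_1]$ must then be $\g$, so $[\g_1,\g_1]=\g_0$.

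For $x\in\ce$ and $y,z\in\g_1$, we get $0=((T-\frac13)x,[y,z])$. Hence $T=\frac13$ on $\ce$. Finally, for $x,y,z\in\ce$, we get $0=(x,[y,z])$. The form is non-degenerate on $\ce$, so $\ce$ is abelian.
\end{proof}

Let $\g^{(1)},\dots,\g^{(r)}$ be the simple ideals of a reductive $\g$, and let $p_i\colon\g\to\g^{(i)}$ be the projections. The obstruction also controls how $\s$ can be spread over these ideals.

\begin{prop}\label{prop:link}
Suppose that $\psi$ vanishes on each Cartan subalgebra of $\g$. Then each simple ideal $\h$ of $\s$ either lies in one $\g^{(i)}$ or is the graph of an isomorphism $\g^{(i)}\to\g^{(j)}$ with $i\ne j$. In the second case, $(\g^{(i)}\oplus\g^{(j)},\h)$ is a direct summand of the pair $(\g,\f)$.
\end{prop}
\begin{proof}
Let $\sigma\colon\g\to\h$ be the orthogonal projection. Suppose that $p_i(\h)\ne0$ and $p_j(\h)\ne0$, where $i\ne j$. Then $\pi(\g^{(j)})$ is an ideal of $\s$ containing $\h$.

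If $x,y$ lie in a Cartan subalgebra of $\g^{(i)}$, then $\psi(z,x,y)=0$ for all semisimple $z\in\g^{(j)}$, and hence for all $z\in\g^{(j)}$. Therefore $[\sigma x,\sigma y]=0$. By Lemma~\ref{lm:span}, there is a unique linear map $\rho\colon\g^{(i)}\to\h$ such that
\[
[\sigma x,\sigma y]=\rho([x,y])\qquad\text{for all }x,y\in\g^{(i)}.
\]
It is $\h$-equivariant. By Schur's lemma, $\sigma p_i$ acts on $\h$ as a scalar $\lambda$. We have $\lambda\ne0$, because the form is non-degenerate on the simple subalgebra $p_i(\h)$ of $\g^{(i)}$. For $b\in\h$ and $y\in\g^{(i)}$,
\[
[b,\rho(y)]=\rho([p_ib,y])=\lambda[b,\sigma y].
\]
So $\rho=\lambda\sigma$, and $\lambda^{-1}\sigma\colon\g^{(i)}\to\h$ is a nonzero homomorphism of Lie algebras. It is injective, whence $p_i(\h)=\g^{(i)}$. In the same way, $p_j(\h)=\g^{(j)}$.

It follows that $p_i$ and $p_j$ kill the centraliser of $\h$ in $\f$. Suppose that $p_k(\h)\ne0$ for a third index $k$. Then $\pi$ maps each of $\g^{(i)},\g^{(j)},\g^{(k)}$ onto $\h$. On the other hand, $\psi(\g^{(i)},\g^{(j)},\g^{(k)})=0$, since semisimple elements of three different simple ideals lie in a common Cartan subalgebra. This is a contradiction.
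\end{proof}

\section{The classification}

\begin{thm}\label{thm:main}
Let $\g$ be a reductive Lie algebra with a non-degenerate invariant symmetric form, and let $\f$ be a reductive subalgebra on which the form is non-degenerate. The algebra $\gZ_{(\g,\f)}$ is Poisson commutative if and only if $(\g,\f)$ is a direct sum of pairs $(\g',\f')$ of the following kinds:
\begin{itemize}
\item[\sf (a)] $\g'$ is simple, and $\f'$ is $\g'$ or a symmetric subalgebra;
\item[\sf (b)] $\g'=\h\oplus\h$ with $\h$ simple, and $\f'$ is the diagonal;
\item[\sf (c)] $(\g',\f')=(\gt{sp}_4,\gt{sp}_2)$;
\item[\sf (d)] $\g'=\gt r\oplus\gt{sl}_{n_1}\oplus\dots\oplus\gt{sl}_{n_k}$ with $\gt r$ reductive and $k\ge0$, and $[\f',\f']=\gt{sl}_{n_1-1}\oplus\dots\oplus\gt{sl}_{n_k-1}$.
\end{itemize}
The embeddings in {\sf (c)} and {\sf (d)} are the standard ones, and there is no condition on the centre of $\f'$ in {\sf (d)}.
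\end{thm}

The abelian subalgebras appear in {\sf (d)} with $k=0$. The proof takes up the rest of this section.

\subsection{Reduction to a simple ideal}\label{subs:red}
For an orthogonal direct sum of pairs, $\gZ_{(\g,\f)}$ is the tensor product of the algebras of the summands. In case {\sf (b)}, we have $\me=\{(c_1y,c_2y)\mid y\in\h\}$ for some constants $c_1,c_2$. The polynomials of Proposition~\ref{prop:crit} are then generated by the shifts $b\mapsto H(b+sy)$ of the invariants of $\h$, and these commute~\cite{mf}.

By Corollary~\ref{cor:psi} and Proposition~\ref{prop:link}, we may therefore discard the summands of kind {\sf (b)} and assume that $\s=\bigoplus_i\s^{(i)}$ with $\s^{(i)}\subset\g^{(i)}$. Put
\[
\z_-^{(i)}=\z\cap\g^{(i)},\qquad \z_+^{(i)}=p_i(\z).
\]
These are abelian subalgebras of the centraliser $\ce^{(i)}$ of $\s^{(i)}$ in $\g^{(i)}$, and $\z_-^{(i)}\subset\z_+^{(i)}$. The space $p_i(\me)$ is the orthogonal complement of $\f\cap\g^{(i)}=\s^{(i)}\oplus\z_-^{(i)}$ in $\g^{(i)}$.

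The algebra $\gS(\g)^\g$ is generated by the centre of $\g$ and the invariants of the ideals $\g^{(i)}$. In Proposition~\ref{prop:crit}, the centre contributes constants, and the invariants of $\g^{(i)}$ contribute functions on $\s^{(i)}$. Thus $\gZ_{(\g,\f)}$ is Poisson commutative if and only if every simple ideal satisfies the following condition, in which the index $i$ is omitted:
\begin{equation}\tag{$\ast$}
\parbox{0.82\textwidth}{\it for each $z\in\z_+$ and each $m\in(\s\oplus\z_-)^\perp$, the polynomials $b\mapsto H(b+z+sm)$, where $H\in\gS(\g)^\g$ and $s\in\BC$, pairwise commute on $\s$.}
\end{equation}
The condition is vacuous if $\s=0$. Until Section~\ref{subs:end}, $\g$ is simple and $\s\ne0$.

\subsection{Two commutative cases}

\begin{lm}\label{lm:sl}
If $(\g,\s)=(\gt{sl}_n,\gt{sl}_{n-1})$, then $(\ast)$ holds for any $\z_\pm$.
\end{lm}
\begin{proof}
Write $z+sm=\left(\begin{smallmatrix}cI&sv\\ sw&c'\end{smallmatrix}\right)$, where the column $v$ and the row $w$ depend only on $m$. Then
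\[
\det(\lambda-b-z-sm)=\det(\lambda-c-b)\cdot\bigl(\lambda-c'-s^2w(\lambda-c-b)^{-1}v\bigr).
\]
So it suffices to show that the functions $wRv$ and $wR'v$ commute, where $R=(\lambda-b)^{-1}$ and $R'=(\lambda'-b)^{-1}$. With respect to the trace form, the gradient of $wRv$ is $RvwR$ modulo scalar matrices. Since $[b,RvwR]=Rvw-vwR$, the bracket equals
\[
\tr\bigl((Rvw-vwR)R'vwR'\bigr)=(wR'v)(wR'Rv)-(wRR'v)(wR'v)=0. \qedhere
\]
\end{proof}

\begin{lm}\label{lm:sp}
If $(\g,\s)=(\gt{sp}_4,\gt{sp}_2)$, then $(\ast)$ holds if and only if $\z_+=0$.
\end{lm}
\begin{proof}
Identify $\g$ with $\gt{so}_5$, so that $\s\oplus\ce=\gt{so}_4$. The square of any $b\in\s$ is a scalar $4\times4$ matrix. For $c\in\ce$ and $y\in\BC^4$, let $x=\left(\begin{smallmatrix}b+c&y\\-y^{T}&0\end{smallmatrix}\right)$. As a function of $b$, the invariant $\tr x^2$ is $\s$-invariant, whereas
\[
\tr x^4=\tr(b+c)^4-4y^T(b+c)^2y+2(y^Ty)^2\equiv-8\,y^Tbc\,y
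\]
modulo $\s$-invariants. It is enough to consider $y$ with $y^Ty\ne0$. The stabiliser of such a $y$ in $\gt{so}_4$ is the graph of an isomorphism $\iota\colon\ce\to\s$. Hence
\[
y^Tbc\,y=-y^Tb\,\iota(c)y=-\tfrac14\,y^Ty\cdot\tr(b\,\iota(c)).
\]
The linear functions of $b$ attached to $c$ and $c'$ therefore commute if and only if $[c,c']=0$.

In $(\ast)$ we have $c=z+su$ and $c'=z+tu$, where $z\in\z_+$ and $u\in\ce\cap\z_-^\perp$. So $(\ast)$ is equivalent to $[\z_+,\ce\cap\z_-^\perp]=0$. As $\ce\simeq\gt{sl}_2$ and $\dim(\ce\cap\z_-^\perp)\ge2$, this means that $\z_+=0$.
\end{proof}

\subsection{Ideals of symmetric subalgebras}

\begin{lm}\label{lm:rank}
Let $\g=\g_0\oplus\g_1$ be a $\mathbb Z_2$-grading with $\g_0=\s\oplus\ce$. Suppose that there is $u\in\ce\cap\z_-^\perp$ such that $\te=\te_\s\oplus\BC u$ is a Cartan subalgebra of $\g$ and $\beta(u)\ne0$ for all $\beta\in\Delta\setminus\Delta_\s$. If $(\ast)$ holds, then $\ad e_\alpha$ has rank at most $2$ on $\g_1$ for every $\alpha\in\Delta_\s$.
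\end{lm}
\begin{proof}
Apply $(\ast)$ with $z=0$ and $m=u+\eps y$, where $y\in\g_1$. The grading comes from an inner involution, so
\[
H(b+su+s\eps y)=H(b+su)+s^2\eps^2Q_{H,s}(b,y)+O(\eps^4).
\]
The first term is an $\s$-invariant function of $b$. Taking the coefficient of $\eps^4$ in $(\ast)$, we get $\{Q_{H,s},Q_{H',t}\}_\s=0$.

Let $\Delta_1$ be the set of roots of $\g_1$, and put $I_\beta=y_\beta y_{-\beta}$ for $\beta\in\Delta_1$. Fix a generic $b\in\te_\s$. The numbers $\beta(b)/\beta(u)$ with $\beta\in\Delta_1^+$ are pairwise distinct, since distinct positive roots are not proportional. For almost all $s$, the element $b+su$ is regular, and by~\eqref{eq:kostant} there is $H$ with $\nabla H(b+su)=u$. For this $H$, formula~\eqref{eq:hess} gives
\[
Q_{H,s}(b,y)=\sum_{\beta\in\Delta_1^+}\frac{I_\beta}{s+\beta(b)/\beta(u)} .
\]
The coefficients are linearly independent functions of $s$. Hence every $I_\beta$ lies in the span of the quadratic forms $Q_{H,s}(b,\cdot)$. By Lemma~\ref{lm:D},
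\[
\sum_{\alpha\in\Delta_\s}\frac{D_\alpha I_\beta\cdot D_{-\alpha}I_{\beta'}}{\alpha(b)}=0\qquad(\beta,\beta'\in\Delta_1).
\]
This holds for generic $b$, and the functions $1/\alpha$ with $\alpha\in\Delta_\s^+$ are linearly independent. Therefore
\begin{equation}\label{eq:DD}
D_\alpha I_\beta\cdot D_{-\alpha}I_{\beta'}=D_{-\alpha}I_\beta\cdot D_\alpha I_{\beta'}\qquad\text{for each }\alpha\in\Delta_\s .
\end{equation}

The rank of $\ad e_\alpha$ on $\g_1$ is the number of ordered pairs $\beta,\gamma\in\Delta_1$ with $\beta+\gamma=\alpha$. Suppose that such a pair exists. Moving $\beta$ to the top of its $\alpha$-string, we may assume that $\beta+\alpha\notin\Delta$. Then $D_\alpha I_\beta$ and $D_{-\alpha}I_\beta$ are nonzero multiples of the coprime monomials $y_{-\beta}y_{-\gamma}$ and $y_\beta y_\gamma$, respectively. By~\eqref{eq:DD}, the monomial $y_{-\beta}y_{-\gamma}$ divides $D_\alpha I_{\beta'}$ for every $\beta'\in\Delta_1$. If $\alpha=\beta'+\gamma'$, then $y_{-\beta'}y_{-\gamma'}$ occurs in $D_\alpha I_{\beta'}$. Hence $\{\beta',\gamma'\}=\{\beta,\gamma\}$.
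\end{proof}

\begin{cl}\label{cor:herm}
{\sf (i)} Suppose that $\s\oplus\ce$ is symmetric, $\dim\ce=1$ and $\z_-=0$. If $(\ast)$ holds, then $(\g,\s)=(\gt{sl}_n,\gt{sl}_{n-1})$.

{\sf (ii)} If $\g={\sf G}_2$ and $\s$ is a long or short root $\gt{sl}_2$, then $(\ast)$ fails.
\end{cl}
\begin{proof}
{\sf (i)} Here $\ce=\BC u$ and $\g_1=V\oplus V^*$, where $V$ and $V^*$ are eigenspaces of $\ad u$ with nonzero eigenvalues. By Lemma~\ref{lm:rank}, each root vector of $\s$ has rank at most $1$ on $V$. The list of Hermitian symmetric pairs gives the following ranks. In the first column, $p\ge q$ and the root vector is taken in $\gt{sl}_p$.
\[
\begin{array}{c|cccccc}
\g&\gt{sl}_{p+q}&\gt{so}_{n+2},\,n\ge3&\gt{sp}_{2n},\,n\ge2&\gt{so}_{2n},\,n\ge4&{\sf E}_6&{\sf E}_7\\
\s&\gt{sl}_p\oplus\gt{sl}_q&\gt{so}_n&\gt{sl}_n&\gt{sl}_n&\gt{so}_{10}&{\sf E}_6\\
V&\BC^p\otimes\BC^q&\BC^n&\gS^2\BC^n&\bigwedge^2\BC^n&\BC^{16}&\BC^{27}\\ \hline
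\text{rank}&q&2&n&n-2&4&6
\end{array}
\]
Only the first column with $q=1$ remains.

{\sf (ii)} Here $\ce\simeq\gt{sl}_2$, the subalgebra $\s\oplus\ce$ is symmetric, and $\g_1\simeq\BC^2\otimes\gS^3\BC^2$. The space $\ce\cap\z_-^\perp$ has dimension at least $2$, so it contains a nonzero semisimple element $u$. This $u$ satisfies the hypotheses of Lemma~\ref{lm:rank}. But a root vector of $\s$ has rank $4$ or $6$ on $\g_1$.
\end{proof}

\subsection{The remaining subalgebras in rank two}

\begin{lm}\label{lm:rk2}
Condition $(\ast)$ fails in each of the following cases:
\begin{itemize}
\item[\sf (i)] $\g$ is $\gt{so}_5$ or ${\sf G}_2$, and $\s$ is a principal $\gt{sl}_2$;
\item[\sf (ii)] $\g={\sf G}_2$, and $\s$ is a subregular $\gt{sl}_2$;
\item[\sf (iii)] $\g={\sf G}_2$ and $\s=\gt{sl}_3$.
\end{itemize}
\end{lm}
\begin{proof}
In all three cases $\ce=0$, so $m$ in $(\ast)$ is an arbitrary element of $\s^\perp$. Assume that $(\ast)$ holds. In {\sf (i)} and {\sf (ii)}, let $\{e,h,f\}$ be a standard basis of $\s$. In {\sf (i)} and {\sf (iii)}, let $H$ be a basic invariant of the top degree $d\in\{4,6\}$.

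{\sf (i)} The $\s$-module $\s^\perp$ is the space of binary forms of degree $2d-2$. The coefficients of $s$ and $s^{d-1}$ in $H(b+sm)$ are $(\nabla H(b),m)$ and $(b,c)$, where $c=\pi\nabla H(m)$. Since they commute, the first one is invariant under $\ad c$. That is, $(\nabla H(b),[c,m])=0$ for all $b\in\s$.

The vectors $\nabla H(b)$ with $b\in\s$ span an $\s$-submodule. By~\eqref{eq:kostant}, $\nabla H(e)\notin\s$, so this submodule contains $\s^\perp$. Hence $[c,m]=0$. A generic binary form of degree $2d-2$ has trivial stabiliser in $\s$. Therefore $\pi\nabla H(m)=0$ for all $m\in\s^\perp$.

Now take a nonzero $u$ in the Cartan subalgebra $\g^h$ with $(u,h)=0$. Then $u\in\s^\perp$. The vector $\nabla H(u)\in\g^h$ is orthogonal to $h$, hence proportional to $u$. By~\eqref{eq:kostant}, $u$ is singular, so $h$ is proportional to a coroot. But in ${\sf B}_2$ and ${\sf G}_2$ every coroot is annihilated by some root, whereas $h$ is regular.

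{\sf (ii)} Let $\g(j)$ be the $j$-eigenspace of $\ad h$. Then $\g(0)\simeq\gt{gl}_2$ has centre $\BC h$, and $\g(\pm2)$ are simple $\g(0)$-modules of dimension $4$. Let $\te$ be a generic Cartan subalgebra of $\g(0)$, and let $\beta_1,\dots,\beta_4$ be the roots of $\g(2)$. As the modules $\g(\pm2)$ are simple, all four root components of $e$ and of $f$ are nonzero. Thus $\pi(e_{\beta_i})$ and $\pi(e_{-\beta_i})$ are nonzero multiples of $e$ and $f$, respectively. So we can choose $y^{(i)}\in\BC e_{\beta_i}\oplus\BC e_{-\beta_i}$ with
\[
\pi y^{(1)}=e,\qquad \pi y^{(2)}=f,\qquad \pi y^{(3)}=-e-f .
\]
Put $y=y^{(1)}+y^{(2)}+y^{(3)}$, and let $u$ span $\te\cap[\g(0),\g(0)]$. Then $u,y\in\s^\perp$, and the numbers $\beta_i(u)$ are pairwise distinct.

For almost all $s$, there is an invariant $H$ with $\nabla H(h+su)=h$. By~\eqref{eq:hess}, the gradient of the function $b\mapsto H(b+su+s\eps y)$ at $b=h$ is
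\[
h+s\eps\sum_{i=1}^3\frac{2}{2+s\beta_i(u)}\,\pi y^{(i)}+O(\eps^2).
\]
Take the coefficient of $\eps^2$ in the bracket at $h$ of two such functions. The three fractions are linearly independent functions of $s$, so $(h,[\pi y^{(i)},\pi y^{(j)}])=0$ for all $i,j$. This is false for $i=1$, $j=2$.

{\sf (iii)} Here $\s^\perp=V\oplus V^*$ with $V=\BC^3$. Write $m=v+w$ accordingly. Let $F_{pq}$ be the component of $H(b+v+w)$ of degree $p$ in $v$ and degree $q$ in $w$. The centre of $SL_3$ forces $F_{pq}=0$ unless $p\equiv q\pmod 3$. Thus $(\ast)$ gives $\{F_{11},F_{30}+F_{03}\}_\s=0$. Comparing degrees in $v$, we get $\{F_{11},F_{30}\}_\s=0$.

We claim that $F_{30}\ne0$. Let $\alpha_1$ and $\alpha_2$ be the short and the long simple root, and choose $V$ so that it contains $v=e_{\alpha_1}$. The element $b=e_{\alpha_2}+e_{-\theta}\in\s$ is nilpotent. The cyclic element $b+v$ is regular semisimple~\cite{ko59} and satisfies $(b+v,b+v)=0$. Hence $H(b+v)\ne0$. On the other hand, $H(b+v)=H(b)+F_{30}(b,v)+H(v)=F_{30}(b,v)$. This proves the claim.

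Let $b=\operatorname{diag}(b_1,b_2,b_3)$ be generic. By invariance under the maximal torus, $F_{30}=c\,v_1v_2v_3$, where $c=c(b)\ne0$. By~\eqref{eq:hess}, $F_{11}=\sum_i\lambda_iv_iw_i$, where $\nabla H(b)=\operatorname{diag}(\lambda_1b_1,\lambda_2b_2,\lambda_3b_3)$. For the matrix units $E_{ij}$, we have
\[
D_{ij}F_{11}=(\lambda_i-\lambda_j)v_jw_i,\qquad D_{ji}F_{30}=F_{30}\cdot v_i/v_j .
\]
Lemma~\ref{lm:D} now yields
\[
0=\sum_iv_iw_i\sum_{j\ne i}d_{ij},\qquad\text{where } d_{ij}=d_{ji}=\frac{\lambda_i-\lambda_j}{b_i-b_j}.
\]
Thus $d_{12}+d_{13}=d_{12}+d_{23}=d_{13}+d_{23}=0$, and all $d_{ij}$ vanish. Hence $\nabla H(b)$ is proportional to $b$, which contradicts~\eqref{eq:kostant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subs:end}
A direct sum of pairs of kind {\sf (d)} is again of kind {\sf (d)}. So in the `if' part we may assume that there is at most one such summand, and then the sum is orthogonal. Kind {\sf (a)} is trivial for $\f'=\g'$ and is covered by~\cite{my,py-inv} otherwise. Kind {\sf (b)} was treated in Section~\ref{subs:red}. Kinds {\sf (c)} and {\sf (d)} follow from Section~\ref{subs:red} and Lemmas~\ref{lm:sp} and~\ref{lm:sl}.

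Conversely, let $\gZ_{(\g,\f)}$ be Poisson commutative. Split off the summands of kind {\sf (b)} as in Section~\ref{subs:red}. Consider a simple ideal $\g^{(i)}$ with $\s^{(i)}\ne0$, and omit the index $i$ again. This ideal satisfies $(\ast)$. We claim that one of the following holds:
\begin{itemize}
\item[$1^\circ$] $\s=\g$, or $\ce$ is abelian and $\s\oplus\ce$ is symmetric;
\item[$2^\circ$] $(\g,\s)=(\gt{sp}_4,\gt{sp}_2)$ and $\z_+=0$.
\end{itemize}
If $\rk\g\ge3$, then $1^\circ$ holds by Corollary~\ref{cor:psi} and Theorem~\ref{thm:sym}. If $\rk\g=1$, then $\s=\g$. In rank $2$, the proper nonzero semisimple subalgebras are the following, up to conjugacy~\cite{dy}.
\begin{itemize}
\item In $\gt{sl}_3$: the subalgebras $\gt{sl}_2$ and $\gt{so}_3$. Both satisfy $1^\circ$.
\item In $\gt{so}_5\simeq\gt{sp}_4$: the subalgebras $\gt{so}_4$ and $\gt{so}_3$, which satisfy $1^\circ$; the subalgebra $\gt{sp}_2$, which gives $2^\circ$ by Lemma~\ref{lm:sp}; and the principal $\gt{sl}_2$, which is excluded by Lemma~\ref{lm:rk2}.
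\item In ${\sf G}_2$: the subalgebra $\gt{sl}_2\oplus\gt{sl}_2$, which satisfies $1^\circ$; the two root subalgebras $\gt{sl}_2$, which are excluded by Corollary~\ref{cor:herm}{\sf (ii)}; and the principal $\gt{sl}_2$, the subregular $\gt{sl}_2$ and $\gt{sl}_3$, which are excluded by Lemma~\ref{lm:rk2}.
\end{itemize}
This proves the claim.

In case $1^\circ$, $\ce$ is the centre of $\s\oplus\ce$, so $\dim\ce\le1$. If $\z_-=\ce$, then $\z_+=\z_-$. Otherwise $\dim\ce=1$ and $\z_-=0$, and then $(\g,\s)=(\gt{sl}_n,\gt{sl}_{n-1})$ by Corollary~\ref{cor:herm}{\sf (i)}.

The equality $\z_+=\z_-$ means that the projection of $\f$ to the simple ideal coincides with their intersection. The ideal then splits off as a direct summand of the pair. Thus case $1^\circ$ with $\z_-=\ce$ gives a summand of kind {\sf (a)}, and case $2^\circ$ gives one of kind {\sf (c)}. The remaining simple ideals and the centre of the ambient algebra form a pair of kind {\sf (d)}. \qed

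\section{Quantisation of the algebra $\gZ_{(\g,\te)}$}

In this section $\g$ is semisimple. Let $H_1,\dots,H_l$ be homogeneous basic invariants, of degrees $d_1,\dots,d_l$, and let $\U_d(\g)$ be the $d$-th term of the canonical filtration of $\U(\g)$. We use the following facts from~\cite[Theorem~3.2]{py} and its proof.
\begin{itemize}
\item $\gZ_{(\g,\te)}$ is freely generated by the components $(H_j)_{(i,d_j-i)}$ with $i\ne d_j-1$.
\item $\tilde\gZ$ is freely generated by a basis of $\te$ and the components with $i\le d_j-2$.
\item $\tilde\gZ$ is a maximal Poisson commutative subalgebra of $\gS(\g)$.
\end{itemize}

\begin{thm}\label{thm:quant}
{\sf (i)} If $\f$ is abelian, then there are pairwise commuting elements $\hat H_{j,i}\in\U_{d_j}(\g)^\f$ whose images in $\gS^{d_j}(\g)$ are the components $(H_j)_{(i,d_j-i)}$.

{\sf (ii)} There are commutative subalgebras $\mathcal A\subset\tilde{\mathcal A}$ of\/ $\U(\g)$ with $\gr\mathcal A=\gZ_{(\g,\te)}$ and $\gr\tilde{\mathcal A}=\tilde\gZ$. Both are polynomial rings, and $\tilde{\mathcal A}$ is maximal commutative.
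\end{thm}
\begin{proof}
{\sf (i)} We first recall the construction of~\cite{ry,fft}. The Feigin--Frenkel centre~\cite{ff,fr} is a commutative subalgebra of $\U(t^{-1}\g[t^{-1}])^\g$ that is stable under the derivation $\tau=-d/dt$. For each $j$, it contains an element $S_j$ that is homogeneous of degree $-d_j$ in $t$ and whose symbol is obtained from $H_j$ by the substitution $x\mapsto xt^{-1}$.

For $\zeta\ne0$, consider the $\g$-equivariant homomorphism
\[
\varrho_\zeta\colon\U(t^{-1}\g[t^{-1}])\to\U(\g)\otimes\gS(\g),\qquad xt^{-r}\mapsto\zeta^{-r}x\otimes1+\delta_{r1}\,1\otimes x .
\]
We have
\[
\varrho_\zeta(S_j)=\sum_{k=0}^{d_j}\zeta^{k-d_j}Q_{j,k},\qquad Q_{j,k}\in\bigl(\U_{d_j-k}(\g)\otimes\gS^k(\g)\bigr)^\g .
\]
The image of $Q_{j,k}$ in $\gS^{d_j-k}(\g)\otimes\gS^k(\g)$ is the coefficient of $s^k$ in $H_j(x+sy)$, viewed as a function of $(x,y)$. Since $\varrho_\zeta\circ\tau=-\partial_\zeta\varrho_\zeta$, every $Q_{j,k}$ is a linear combination of the elements $\varrho_1(\tau^rS_j)$. Hence the $Q_{j,k}$ pairwise commute.

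Now we substitute the $\f$-component of the argument for the shift vector. The orthogonal projection $\g\to\f$ induces an $\f$-equivariant homomorphism $\gS(\g)\to\gS(\f)$. Since $\f$ is abelian, $\gS(\f)=\U(\f)$ is a central subalgebra of $\U(\g)^\f$. Therefore both of the maps
\[
\bigl(\U(\g)\otimes\gS(\g)\bigr)^\g\longrightarrow\U(\g)^\f\otimes\gS(\f)\longrightarrow\U(\g)^\f
\]
are algebra homomorphisms, the second one being multiplication. So the images $\hat Q_{j,k}\in\U_{d_j}(\g)^\f$ of the $Q_{j,k}$ pairwise commute. The class of $\hat Q_{j,k}$ in $\gS^{d_j}(\g)$ is the coefficient of $s^k$ in
\[
H_j(x+sx_\f)=\sum_i(1+s)^i(H_j)_{(i,d_j-i)}(x),
\]
which is $\sum_{i\ge k}\binom ik(H_j)_{(i,d_j-i)}$. This linear system is unitriangular. Suitable linear combinations $\hat H_{j,i}$ of the $\hat Q_{j,k}$ thus have the required images.

{\sf (ii)} Take $\f=\te$. Let $\mathcal A$ be generated by the $\hat H_{j,i}$ with $i\ne d_j-1$, and let $\tilde{\mathcal A}$ be generated by $\te$ and the $\hat H_{j,i}$ with $i\le d_j-2$. Both algebras are commutative by {\sf (i)}. In each of them, the symbols of the generators are algebraically independent. Hence they are polynomial rings with $\gr\mathcal A=\gZ_{(\g,\te)}$ and $\gr\tilde{\mathcal A}=\tilde\gZ$.

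If $\mathcal B\supset\tilde{\mathcal A}$ is commutative, then $\gr\mathcal B$ is Poisson commutative and contains $\tilde\gZ$. So $\gr\mathcal B=\gr\tilde{\mathcal A}$, and $\mathcal B=\tilde{\mathcal A}$. Thus $\tilde{\mathcal A}$ is maximal commutative. In particular, it contains all the $\hat H_{j,i}$, and hence $\mathcal A$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} concerns the orthogonal complement of $\f$, which is the setting of~\cite{bo}. The criterion of~\cite{py} also applies to other $\f$-stable complements and to non-reductive ambient algebras, and we do not classify those cases. Nor do we treat quantisation for the non-abelian subalgebras in Theorem~\ref{thm:main}.
\end{rmk}

\end{document}
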